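\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\BIS}{\textsf{BIS}}
\newcommand{\IS}{\textsf{IS}}
\newcommand{\Trial}{\textbf{Trial}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Which Emptiness Oracles Can Count?}
\author{Claude}
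\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An emptiness oracle reports whether a hidden subset of an $N$-element universe meets a query set taken from a fixed family. We characterize the families that allow the size of the hidden set to be estimated with few queries. To each family we attach a number $h$, which measures how well a set can be hidden in independent noise. Every constant-factor estimate needs $\Omega(h^{1/2})$ queries, or $\Omega(h^{1/4})$ quantum queries. Conversely, $\poly(h,\log N,1/\eps)$ queries give a $(1\pm\eps)$-estimate for every family that is closed under intersection and contains the singletons, and for every family that supports efficient listing.

We give two applications to edge estimation. (i) A hereditary class of query graphs allows estimation with $\polylog(n)$ queries if and only if it contains all complete bipartite graphs, all complete split graphs, or all disjoint unions of cliques. Every other class needs $n^{\Omega(1)}$ queries. (ii) For fixed $k\ge3$, estimating the number of edges of a $k$-uniform hypergraph takes $(\log n)^{k-1\pm o(1)}$ colorful independence queries.
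\end{abstract}

\section{Introduction}

We want to estimate the size $m$ of an unknown subset $S$ of a known universe $U$ with $N$ elements. A family $\cQ$ of subsets of $U$, whose union is $U$, is fixed in advance. The set $S$ can be examined only through the \emph{emptiness oracle} of $\cQ$, which takes a set $Q\in\cQ$ and reports whether $Q\cap S=\varnothing$. When $S$ is the edge set of a graph or hypergraph on $n$ vertices, the best known examples are these.
\begin{itemize}[label=$\star$]
\item \IS{} (independent set) oracle: a query consists of all pairs inside a vertex set.
\item \BIS{} (bipartite independent set) oracle: a query consists of all pairs between two disjoint vertex sets.
\item Colorful independence oracle: a query consists of all $k$-sets with one vertex in each of $k$ disjoint vertex sets.
\end{itemize}
Beame, Har-Peled, Natarajan Ramamoorthy, Rashtchian and Sinha~\cite{BHRRS} showed that $\polylog(n)$ \BIS{} queries are enough to estimate the number of edges. The \IS{} oracle looks similar, but it needs about $\sqrt n$ queries~\cite{CLW}. Beame et al.\ ended their paper by asking which other oracles make polylogarithmic estimation possible. We answer this question for emptiness oracles and the number of edges, as a special case of a theorem about general set families.

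\subsection{Motivation and related work}

\paragraph{Graph parameter estimation.}
Beame et al.~\cite{BHRRS} used $O(\eps^{-4}\log^{14}n)$ \BIS{} queries, and Addanki, McGregor and Musco~\cite{AMM} gave a non-adaptive algorithm with about $\eps^{-5}\log^5 n$ queries. Chen, Levi and Waingarten~\cite{CLW} showed that the \IS{} complexity is $\min(\sqrt m,n/\sqrt m)$ up to logarithmic factors. More recent work treats \IS{} queries combined with local queries~\cite{AHL}, and a hierarchy of partly colorful hypergraph oracles~\cite{CDGM}. Each of these results is proved for a specific kind of oracle.

\paragraph{Group testing.}
An emptiness query is a group test, and $\cQ$ describes which pools can be formed. Stockmeyer~\cite{Sto83,Sto85} introduced set size estimation under such restrictions. Ron and Tsur~\cite{RT} studied it for intervals, subgrids, subcubes and unrestricted sets, and proposed looking at further families. We know of no earlier criterion that applies to a general family.

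\paragraph{Decision versus counting complexity.}
If $S$ is the set of witnesses of an instance, and $\cQ$ describes the restrictions that a decision algorithm can handle, then an estimator is a black-box reduction from approximate counting to decision. Stockmeyer's reduction uses hash functions. The fine-grained reductions of Dell, Lapinskas and Meeks~\cite{DL,DLM22} use the colorful oracle. For that oracle, with $k\ge3$ and $\eps$ fixed, the known upper bound is $O(\log^{3k+5}n)$ queries~\cite{BBGM}, and the known lower bound is $\Omega((\log n/\log\log n)^{k-3})$~\cite{DLM24}.

\subsection{Our results}

\paragraph{The hiding number.}
A \emph{planted instance} $(s,w,T)$ consists of an integer $1\le s\le N$, weights $w:U\to[0,\infty)$ with total $s$, and a random set $T\subseteq U$ that always has $s$ elements. Write $w(Q)=\sum_{x\in Q}w(x)$. The \emph{hiding number} $h=h(\cQ)$ is the supremum of all $\lambda$ for which some planted instance satisfies
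\begin{equation}\label{eq:hide}
  \Pr[Q\cap T\ne\varnothing]\le\frac{1+w(Q)}{\lambda}
  \qquad\text{for every }Q\in\cQ .
\end{equation}
Think of $w$ as the density of a background of independent random elements. The inequality says that a query is likely to meet $T$ only if it also contains many background elements. The definition concerns one query at a time and does not mention algorithms. We always have $1\le h<\infty$. For example, $h=O(1)$ for the family of all subsets, and $h=\Theta(N)$ for the family of singletons.

\paragraph{The characterization.}
For every family, estimating $m$ within a factor $K$ takes $\Omega(\sqrt h/K)$ queries, and a quantum algorithm needs the square root of this number. If $\cQ$ is closed under intersection and contains the singletons, then
\[
  O\bigl(h^4\,\eps^{-3}\log^3(N/\eps)\bigr)
\]
queries suffice for a $(1\pm\eps)$-estimate, and also for an almost uniform sample from $S$. The closure assumption serves only to list $Q\cap S$ when that set is small, and any other efficient listing procedure can replace it. Theorem~\ref{thm:main} gives the precise statement.

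So for all these families, and up to polynomial factors, planting a set in independent noise is the only obstruction to approximate counting. It follows that rough counting, accurate counting and sampling are polynomially equivalent, and that quantum queries give at most a polynomial advantage (Corollary~\ref{cor:equiv}). The first of these consequences parallels the classical theorems on self-reducible problems~\cite{JVV,SJ}.

\paragraph{All hereditary graph oracles.}
A hereditary graph class $\cC$ defines an oracle: place any graph from $\cC$ on some of the $n$ vertices, and ask whether it shares an edge with the hidden graph. Cliques give \IS{}, and complete bipartite graphs give \BIS{}. We show that exactly three minimal classes allow edge estimation with $\polylog(n)$ queries. They are the complete bipartite graphs, the complete split graphs, and the disjoint unions of cliques. A class that contains none of the three needs $n^{\Omega(1)}$ queries, even for a quantum algorithm. Nothing lies between these two behaviors (Theorem~\ref{thm:hered}).

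\paragraph{The colorful oracle.}
Our lower bound gives $\Omega((\log n/\log\log n)^{k-1})$ for the colorful oracle. We match it with an algorithm that makes $O(\log^{k-1}n\,(\log\log n)^2)$ queries (Theorem~\ref{thm:color}). Table~\ref{tab} compares these results with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Queries & Previously & This work\\
\midrule
Intersection-closed, with singletons & particular families \cite{Sto85,RT} & $h^{\Theta(1)}$, up to $\polylog(N)$\\
Hereditary graph class & particular classes \cite{BHRRS,CLW} & $\polylog(n)$ or $n^{\Omega(1)}$, classified\\
Colorful, upper bound & $\log^{3k+5}n$ \cite{BBGM} & $(\log n)^{k-1+o(1)}$\\
Colorful, lower bound & $(\log n)^{k-3-o(1)}$ \cite{DLM24} & $(\log n)^{k-1-o(1)}$\\
\bottomrule
\end{tabular}
\caption{Number of queries for a $(1\pm\eps)$-estimate, with $\eps$ and $k$ fixed.}
\label{tab}
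\end{table}

The general theorem has two limitations. Its bounds are only polynomially related, so it does not recover sharp exponents such as the one in~\cite{CLW}. Also, it counts only queries. For an arbitrary family the algorithm is built from the solution of a large linear program, although for the graph and hypergraph oracles above all distributions are explicit.

\paragraph{Notation and conventions.}
We write $[n]=\{1,\dots,n\}$, take $\log$ to base two, and assume $N\ge4$. A query is \emph{empty} if it misses the hidden set. A \emph{$K$-approximation}, for $K\ge1$, outputs a number in $[m/K,Km]$, and a \emph{$(1\pm\eps)$-approximation} outputs a number within $\eps m$ of $m$. Both must succeed with probability at least $2/3$ for every $S$. Taking medians raises this probability as usual. An \emph{$\eps$-sampler} has an output within total variation distance $\eps$ of the uniform distribution on $S$, and outputs $\bot$ if $S=\varnothing$. Query bounds are worst case unless stated otherwise.

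\subsection{Overview of the proofs}

\paragraph{Hiding defeats adaptive algorithms.}
Let $Z$ be independent noise with density proportional to $w$. To tell $Z$ from $Z\cup T$, an algorithm must find a query that misses $Z$ and meets $T$. By~\eqref{eq:hide}, it must therefore find an empty query of large weight. We show that $q$ queries can only produce an empty query of expected weight $O(q)$, whatever the family is. For quantum algorithms the bound is $O(q^2)$. Planted distributions also underlie the lower bounds of~\cite{CLW,DLM24}, where adaptivity is handled by arguments specific to the oracle.

\paragraph{No hiding gives a weak hash function.}
By the minimax theorem, a small hiding number gives, for each $s$, a random query that meets every $s$-set with noticeable probability and contains each element with probability at most $h/s$. This is a weighted form of a disperser~\cite{Sip}. It comes with no bound on variance, so counting the elements of $S$ in the query and rescaling does not work.

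\paragraph{Reweighting.}
We discard every query that contains many elements of $S$. Almost all elements of $S$ still appear in the remaining queries reasonably often, since otherwise the exceptional elements would form a set that the disperser misses. The chance that an element appears is unknown to us. Once we have seen the element, though, we can estimate the inverse of that chance by drawing more queries through it. These inverses correct the bias.

\subsection{Outline}

Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper} gives the algorithm and the characterization. Hereditary oracles are classified in Section~\ref{sec:hered}, and Section~\ref{sec:color} treats the colorful oracle. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Changing the hidden set}

A quantum algorithm alternates arbitrary unitaries with the query operator
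\[
  \ket{Q,c}\mapsto(-1)^{c\cdot\one[Q\cap S=\varnothing]}\ket{Q,c},
  \qquad Q\in\cQ,\ c\in\{0,1\},
\]
and measures at the end. By its \emph{$i$th query} we mean the outcome we would get by stopping it just before the $i$th application of this operator and measuring the first register. The next lemma is a union bound in the randomized case, and the hybrid argument of~\cite{BBBV} in the quantum case.

\begin{lemma}\label{lem:hybrid}
Consider a $q$-query algorithm and two sets $S,S'$. Let $\delta_i$ be the probability that the $i$th query of the run on $S$ has different answers for $S$ and $S'$. The total variation distance between the outputs on $S$ and on $S'$ is at most $\sum_i\delta_i$ for a randomized algorithm, and at most $2\sum_i\sqrt{\delta_i}$ for a quantum algorithm.
\end{lemma}

\subsection{Listing}

We say that $\cQ$ has \emph{listing cost} $\ell$ if a deterministic procedure, given any $Q\in\cQ$, finds the set $Q\cap S$ with at most $\ell(1+|Q\cap S|)$ queries. By stopping this procedure after $\ell(1+t)$ queries, we either obtain $Q\cap S$ or learn that $|Q\cap S|>t$.

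\begin{lemma}[{\cite[Lemmas 4.1 and 5.3]{BHRRS}}]\label{lem:known}
The \BIS{} oracle and the \IS{} oracle each have listing cost $O(\log n)$.
\end{lemma}

\subsection{Independent sets}

We use two textbook facts (see, e.g.,~\cite{AS}). By Ramsey's theorem, every graph on $4^t$ vertices has a clique or an independent set of size $t$. By the Caro--Wei bound, every graph has an independent set of size at least $\sum_v1/(1+\deg v)$.

\section{Hiding a set in noise}\label{sec:lower}

In this section $\cQ$ is arbitrary. Fix a planted instance $(s,w,T)$ and a number $\eta\in(0,1]$. Give each $x\in U$ its own $s$ coins, each showing heads with probability $\eta w(x)/s$. All coins are independent of each other and of $T$. The \emph{noise} $Z$ is the set of elements that get at least one head. Then $\E|Z|\le\eta s$, and the head probabilities of the coins belonging to a query $Q$ sum to $p(Q)=\eta w(Q)$.

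\subsection{Empty queries have small weight}

\begin{lemma}\label{lem:classical}
Run a randomized $q$-query algorithm on $Z$, and let $Q_i$ be its $i$th query. Then $\E\bigl[p(Q_i)\,\one[Q_i\cap Z=\varnothing]\bigr]\le q$.
\end{lemma}

\begin{proof}
Toss the coins only when they are needed. If a query already contains a known head, answer it at once. Otherwise toss its untossed coins one by one, until a head appears or none are left. At most $q$ heads appear in total. We decide to toss a coin before seeing its value, so the expected number of heads equals the expected sum of the head probabilities of the tossed coins. If $Q_i$ is empty, then all its coins have been tossed, and this sum is at least $p(Q_i)$.
\end{proof}

The quantum version keeps the coins in superposition, as in Zhandry's recording technique~\cite{Zha}. One emptiness query can disturb many coins, so we cannot bound the number of disturbed coins by the number of queries. Instead, we show that its \emph{square root} grows by a constant per query.

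\begin{lemma}\label{lem:quantum}
For a quantum $q$-query algorithm, $\E\bigl[p(Q_i)\,\one[Q_i\cap Z=\varnothing]\bigr]\le16q^2$.
\end{lemma}

\begin{proof}
Represent coin $j$, with head probability $p_j$, by a qubit that starts in the state $\ket{\phi_j}=\sqrt{1-p_j}\ket0+\sqrt{p_j}\ket1$. Let $P_Q$ project onto the states in which all coins of $Q$ are $0$. On $\ket{Q,1}$ the oracle applies $I-2P_Q$ to the coins, and on $\ket{Q,0}$ it does nothing. Write the joint state before the $i$th query as $\psi_i=\sum_Q\ket Q\otimes v_Q$. All operations are diagonal in the standard basis of the coins, so the expectation in the lemma equals $\sum_Qp(Q)\|P_Qv_Q\|^2$.

Define $\mathsf N=\sum_j(I-\ket{\phi_j}\bra{\phi_j})$ and $D=\sqrt{\mathsf N}$. Fix $Q$ and put $p=p(Q)$. Split $\mathsf N=\mathsf N_Q+\mathsf N'$, where $\mathsf N_Q$ collects the coins of $Q$. The operator $D_Q=\sqrt{pI+\mathsf N'}$ commutes with $P_Q$. We claim that
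\begin{equation}\label{eq:DQ}
  \|(D-D_Q)P_Q\|\le1 .
\end{equation}
In the all-zero state of the coins of $Q$, the observable $\mathsf N_Q$ is a sum of independent Bernoulli variables with means $p_j$. It has mean $p$ and variance at most $p$, so $\|(\mathsf N_Q-pI)P_Q\|\le\sqrt p$. If $p=0$, this gives $\mathsf N_QP_Q=0$ and hence $(D-D_Q)P_Q=0$. If $p>0$, use the inequality
\[
  \bigl|\sqrt{y+z}-\sqrt{p+z}\bigr|\le|y-p|/\sqrt p\qquad(y,z\ge0)
\]
in a common eigenbasis of $\mathsf N_Q$ and $\mathsf N'$. It gives $\|(D-D_Q)v\|\le\|(\mathsf N_Q-pI)v\|/\sqrt p$ for every $v$, and~\eqref{eq:DQ} follows.

By~\eqref{eq:DQ} and its adjoint, the commutator $[D,P_Q]=[D-D_Q,P_Q]$ has norm at most $2$. So the commutator of $D$ with the oracle has norm at most $4$. The algorithm's own unitaries commute with $D$, and $D\psi_1=0$. By induction, $\|D\psi_i\|\le4(i-1)$. Finally, the adjoint of~\eqref{eq:DQ} gives
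\[
  \sqrt{p(Q)}\,\|P_Qv_Q\|\le\|D_QP_Qv_Q\|=\|P_QD_Qv_Q\|\le\|Dv_Q\|+\|v_Q\| .
\]
Taking the Euclidean norm over $Q$, we get $\bigl(\sum_Qp(Q)\|P_Qv_Q\|^2\bigr)^{1/2}\le\|D\psi_i\|+1\le4q$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Suppose that a planted instance satisfies $\Pr[Q\cap T\ne\varnothing]\le a+b\,w(Q)$ for all $Q\in\cQ$, where $a,b>0$. Put $q_0=\min\{1/a,\ 1/(K\sqrt b)\}$. Then a $K$-approximation needs $\Omega(q_0)$ randomized queries and $\Omega(\sqrt{q_0})$ quantum queries. The same bounds, with $K=1$, hold for a $\frac14$-sampler.
\end{lemma}

\begin{proof}
Take $\eta=1/(6K^2)$. For fixed $Z$ and $T$, let $\Delta$ be the total variation distance between the outputs on $Z$ and on $Z\cup T$.

We first show that $\E\Delta\ge2/9$. By Markov's inequality, $|Z|<s/K^2$ with probability at least $5/6$. So a $K$-approximation outputs a value below $s/K$ with probability at least $5/9$ on $Z$, but with probability at most $1/3$ on $Z\cup T$. A $\frac14$-sampler outputs an element of $T\setminus Z$ with probability at most $1/4$ on $Z$, but with probability at least $3/4-\E|Z|/s\ge7/12$ on $Z\cup T$.

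A query has different answers for the two sets exactly when it misses $Z$ and meets $T$. The run on $Z$ is independent of $T$. So the quantities in Lemma~\ref{lem:hybrid} satisfy
\[
  \E\delta_i\le a+\frac b\eta\,\E\bigl[p(Q_i)\,\one[Q_i\cap Z=\varnothing]\bigr].
\]
For a randomized algorithm, Lemma~\ref{lem:classical} now gives $2/9\le q(a+6K^2bq)$. For a quantum algorithm, Lemma~\ref{lem:quantum} and Jensen's inequality give $2/9\le2q\sqrt{a+96K^2bq^2}$. Solving for $q$ proves the lemma.
\end{proof}

\section{Counting when nothing can be hidden}\label{sec:upper}

\subsection{Dispersers}

\begin{lemma}\label{lem:disperser}
(A) For every $s\in[N]$ there are a distribution $\cD_s$ on $\cQ$ and a number $\alpha\in[1/h,1]$ such that, for $Q$ drawn from $\cD_s$,
\begin{enumerate}[label=(\roman*)]
\item $\Pr[Q\cap T\ne\varnothing]\ge\alpha$ for every set $T\subseteq U$ of size $s$, and
\item $\Pr[x\in Q]\le h\alpha/s$ for every $x\in U$.
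\end{enumerate}
(B) Conversely, fix $\alpha,c>0$. Suppose that for every $s\in[N]$ some distribution on $\cQ$ satisfies (i) and has $\Pr[x\in Q]\le c/s$ for all $x$. Then $h\le(1+c)/\alpha$.
\end{lemma}

\begin{proof}
(A) Consider the finite zero-sum game in which the maximizer picks $Q\in\cQ$, the minimizer picks an element $x$ and an $s$-set $T$, and the payoff is
\[
  h\,\one[Q\cap T\ne\varnothing]-1-s\,\one[x\in Q].
\]
A mixed strategy of the minimizer defines a planted instance, where $w(x)$ is $s$ times the probability of picking $x$. If every $Q$ had negative expected payoff against it, then~\eqref{eq:hide} would hold for some $\lambda>h$. So the value of the game is nonnegative. By the minimax theorem, some distribution on $\cQ$ satisfies $h\,\Pr[Q\cap T\ne\varnothing]\ge1+s\,\Pr[x\in Q]$ for all $x$ and $T$. Let $\alpha$ be the minimum of $\Pr[Q\cap T\ne\varnothing]$ over all $s$-sets $T$. Then $h\alpha\ge1+s\,\Pr[x\in Q]$ for all $x$, which gives both $\alpha\ge1/h$ and (ii).

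(B) Averaging~\eqref{eq:hide} over the given distribution yields $\alpha\le(1+c)/\lambda$.
\end{proof}

\subsection{Listing in intersection-closed families}

Dispersers are strong enough to build a two-stage group test, of the type known as list-disjunct~\cite{INR}.

\begin{lemma}\label{lem:list}
If $\cQ$ is closed under intersection and contains all singletons, then it has listing cost $O(h^2\log N)$.
\end{lemma}

\begin{proof}
For each integer $t\ge1$ we give a two-round procedure with $O(th^2\log N)$ queries. It either finds $Q\cap S$ or gives up, and it never gives up if $|Q\cap S|\le t$. Trying $t=1,2,4,\dots$ then proves the lemma.

Let $s=\lceil2th\rceil$. If $s>N$, query all singletons. Otherwise let $r=\lceil12hs\ln N\rceil$. We show below that there are $R_1,\dots,R_r\in\cQ$ with the following property: for every $X\subseteq U$ with $|X|\le t$, the sets $R_i$ that miss $X$ leave fewer than $s$ elements of $U$ uncovered. The procedure queries all the sets $R_i\cap Q$. If the empty ones leave fewer than $s$ elements of $Q$ uncovered, it tests these elements one by one. Otherwise it gives up. The property, applied to $X=Q\cap S$, shows that this is correct.

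Draw the $R_i$ independently from $\cD_s$, and fix $X$. Let $C_i$ be the set left uncovered by those of $R_1,\dots,R_i$ that miss $X$. Define
\[
  Y_i=\min\Bigl\{1,\ \frac{s\,|R_i\cap C_{i-1}|}{|C_{i-1}|}\Bigr\}\cdot\one[R_i\cap X=\varnothing]
\]
if $|C_{i-1}|\ge s$, and $Y_i=1$ otherwise. Condition on $R_1,\dots,R_{i-1}$. The minimum above is at least the probability that $R_i$ meets a uniformly random $s$-subset of $C_{i-1}$, so its mean is at least $\alpha$ by~(i). By~(ii), $R_i$ meets $X$ with probability at most $th\alpha/s\le\alpha/2$. Hence the conditional mean of $Y_i$ is at least $1/(2h)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we get $\E\exp(-\sum_iY_i)\le e^{-r/(4h)}\le N^{-3s}$.

If $|C_r|\ge s$, then $1\le|C_r|\le N\exp(-\sum_iY_i/s)$, and so $\exp(-\sum_iY_i)\ge N^{-s}$. By Markov's inequality this has probability at most $N^{-2s}$. There are at most $(N+1)^t<N^{2s}$ sets $X$, so some choice of the $R_i$ works for all of them.
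\end{proof}

\subsection{The estimator}

Assume that $\cQ$ has listing cost $\ell$. Let $\xi\in(0,1/2]$, and let $g$ be a positive integer with $m\le g\le2N$. Put $s=\lceil\xi g\rceil$, and take $\cD_s$ and $\alpha$ from Lemma~\ref{lem:disperser}. Define
\[
  \beta=\frac{h\alpha}s,\qquad t=\Bigl\lceil\frac{2h}\xi\Bigr\rceil,\qquad M=\Bigl\lceil2h\ln\frac1\xi\Bigr\rceil .
\]
Since $\xi g\le s\le g$ and $1/h\le\alpha\le1$, we have $1\le\beta g\le t$. The probability $\pi(x)=\Pr_{Q\sim\cD_s}[x\in Q]$ is known to the algorithm and is at most $\beta$. Call $Q$ \emph{light} if $|Q\cap S|\le t$. We can decide whether $Q$ is light, and list $Q\cap S$ if it is, with at most $\ell(1+\min\{t,|Q\cap S|\})$ queries.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\Trial
\begin{enumerate}
\item Draw $Q$ from $\cD_s$. If $Q$ is light, select at most one element $x\in Q\cap S$, each with probability $1/t$. If $Q$ is not light or nothing is selected, return $(\bot,0)$.
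\item Repeat the following at most $M$ times. With probability $\pi(x)/\beta$, draw $Q'$ from $\cD_s$ conditioned on $x\in Q'$, and leave the loop if $Q'$ is light.
\item Return $(x,G)$, where $G\in[M]$ is the number of repetitions performed.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent For $x\in S$ define
\[
  \theta(x)=\frac1\beta\,\Pr_{Q\sim\cD_s}[x\in Q\text{ and $Q$ is light}],
  \qquad f(x)=1-(1-\theta(x))^M,
\]
and let $F=\sum_{x\in S}f(x)$.

\begin{claim}\label{clm:F}
We have $m-2\xi g\le F\le m$.
\end{claim}

\begin{proof}
The upper bound holds because $f\le1$. By Markov's inequality, a random query fails to be light with probability at most $m\beta/t\le h\alpha/(\xi t)\le\alpha/2$. Suppose that some $s$-set $T\subseteq S$ had $\theta(x)<1/(2h)$ for all $x\in T$. Then
\[
  \Pr[Q\cap T\ne\varnothing]\le\frac\alpha2+\sum_{x\in T}\beta\theta(x)<\frac\alpha2+\frac{s\beta}{2h}=\alpha,
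\]
which contradicts~(i). So at most $s-1<\xi g$ elements of $S$ have $\theta(x)<1/(2h)$. All the others have $f(x)\ge1-\xi$. Hence $F\ge m-\xi g-\xi m\ge m-2\xi g$.
\end{proof}

\begin{claim}\label{clm:trial}
The output $(X,G)$ of \Trial{} satisfies $\E\bigl[G\,\one[X=x]\bigr]=\beta f(x)/t$ for every $x\in S$. The expected number of queries is at most $4\ell\beta g$.
\end{claim}

\begin{proof}
Step~1 selects $x$ with probability $\beta\theta(x)/t$. Each repetition in Step~2 then leaves the loop with probability exactly $\theta(x)$. Therefore
\[
  \E\bigl[G\,\one[X=x]\bigr]=\frac{\beta\theta(x)}t\sum_{j=0}^{M-1}(1-\theta(x))^j=\frac{\beta f(x)}t .
\]
In expectation, Step~1 costs at most $\ell(1+\beta m)\le2\ell\beta g$ queries, and Step~2 costs at most $\ell(1+t)\,\E G\le2\ell\beta g$.
\end{proof}

Using a waiting time to estimate an inverse probability is an idea from the coverage algorithm of Karp, Luby and Madras~\cite{KLM}.

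\begin{lemma}\label{lem:additive}
Given $g$ and $\xi$ as above, one can estimate $m$ within an additive error of $3\xi g$, with probability at least $4/5$, using $O(\ell h^2\xi^{-3}\log(1/\xi))$ queries.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:trial}, the variable $Y=tG/\beta$ has mean $F$. It lies in $[0,tM/\beta]$, so its variance is at most $tMg/\beta$. Average $\lceil10tM/(\xi^2\beta g)\rceil$ independent copies of $Y$. By Chebyshev's inequality, the result is within $\xi g$ of $F$ with probability at least $9/10$, and then it is within $3\xi g$ of $m$ by Claim~\ref{clm:F}. The expected number of queries is at most $4\ell(10tM/\xi^2+\beta g)=O(\ell tM/\xi^2)$. Stop if ten times this bound is exceeded.
\end{proof}

\subsection{The overall result}

\begin{theorem}\label{thm:main}
Let $\cQ$ be a family on $N$ elements with hiding number $h$, and let $\eps\in(0,1)$.
\begin{enumerate}[label=(\Alph*)]
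\item Every $K$-approximation needs $\Omega(h^{1/2}/K)$ randomized queries and $\Omega(h^{1/4}/K^{1/2})$ quantum queries. The same holds, with $K=1$, for every $\frac14$-sampler.
\item If $\cQ$ has listing cost $\ell$, then there are a $(1\pm\eps)$-approximation and an $\eps$-sampler that use $O(\ell h^2\eps^{-3}\log^2(N/\eps))$ queries.
\item If $\cQ$ is closed under intersection and contains all singletons, then $O(h^4\eps^{-3}\log^3(N/\eps))$ queries suffice for both tasks.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (A) is Lemma~\ref{lem:lower} with $a=b=2/h$. Part (C) follows from (B) and Lemma~\ref{lem:list}.

For (B), we first find the order of magnitude of $m$. Start with $g=2^{\lceil\log N\rceil}$. Apply Lemma~\ref{lem:additive} with $\xi=1/24$, so that the error is at most $g/8$. If the estimate exceeds $3g/8$, stop; in this case $g/4<m\le g$. Otherwise $m\le g/2$, so halve $g$ and repeat. If $g$ drops below $1$, report that $S$ is empty. Using the median of $O(\log(N/\eps))$ runs at each step, the whole search fails with probability at most $\eps/10$. It uses $O(\ell h^2\log^2(N/\eps))$ queries.

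Now set $\xi=\eps/24$. One more application of Lemma~\ref{lem:additive} estimates $m$ with error at most $3\xi g<\eps m$.

To sample, repeat \Trial{} with this $g$ and $\xi$, accept its output $x$ with probability $G/M$, and stop at the first acceptance. By Claim~\ref{clm:trial}, a trial is accepted with probability $\beta F/(tM)$, and the accepted element has distribution $f(x)/F$. The distance of this distribution from uniform is
\[
  \sum_{x\in S}\max\Bigl\{0,\frac1m-\frac{f(x)}F\Bigr\}\le\sum_{x\in S}\frac{1-f(x)}m=\frac{m-F}m\le8\xi=\frac\eps3 .
\]
In particular $F\ge2m/3>g/6$. By Wald's identity, the expected number of queries is at most $4\ell\beta g\cdot tM/(\beta F)\le24\ell tM$. Stopping at $3/\eps$ times this bound adds at most $\eps/3$ to the distance.
\end{proof}

\begin{corollary}\label{cor:equiv}
Consider a sequence of families that have listing cost $\polylog(N)$, or that are closed under intersection and contain all singletons. The following are equivalent.
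\begin{enumerate}[label=(\alph*)]
\item The hiding number is $\polylog(N)$.
\item There is a randomized $(1\pm\eps)$-approximation with $\poly(\log N,1/\eps)$ queries.
\item There is a randomized $\eps$-sampler with $\poly(\log N,1/\eps)$ queries.
\item There is a quantum $\polylog(N)$-approximation with $\polylog(N)$ queries.
\end{enumerate}
More generally, for such families a quantum $K$-approximation with $q$ queries implies a randomized $(1\pm\eps)$-approximation with $\poly(q,K,\log N,1/\eps)$ queries.
\end{corollary}

\begin{proof}
Each of (b), (c) and (d) implies (a) by Theorem~\ref{thm:main}(A), which also gives $h=O(K^2q^4)$ for the last statement. Parts (B) and (C) give the remaining implications.
\end{proof}

\begin{remark}
In case (C), four rounds of adaptivity suffice for estimation, at a polynomial cost. The procedure in Lemma~\ref{lem:list} decides lightness in two rounds. All values of $g$, all trials, and all repetitions of Step~2 can be run in parallel.
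\end{remark}

\begin{remark}
The upper bound needs some assumption on $\cQ$. Split $U$ into pairs, and allow every union of pairs as a query. Choosing each pair with probability $1/s$ shows that $h=O(1)$. Yet no algorithm can tell a pair from one of its elements.
\end{remark}

\section{Edge estimation using hereditary oracles}\label{sec:hered}

A class $\cC$ of graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. We assume that some graph in $\cC$ has an edge. The universe is $\binom{[n]}2$, and a \emph{$\cC$-query} is the edge set of a graph in $\cC$ whose vertices lie in $[n]$. A \emph{complete split graph} consists of a clique, an independent set, and all edges between the two. We write $e(H)$ for the number of edges of a graph $H$.

\subsection{Three classes that can count}

\begin{lemma}\label{lem:three}
The complete bipartite graphs, the complete split graphs, and the disjoint unions of cliques each give an oracle with hiding number $O(\log n)$ and listing cost $O(\log n)$.
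\end{lemma}

\begin{proof}
We bound the hiding numbers using Lemma~\ref{lem:disperser}(B). Fix a set $T$ of $s$ edges.

For disjoint unions of cliques, color the vertices uniformly with $s$ colors and query the monochromatic pairs. Each pair is included with probability $1/s$, and these events are pairwise independent. So $|Q\cap T|$ has mean $1$ and second moment at most $2$. It is therefore positive with probability at least $1/2$, and $h\le4$.

For complete bipartite graphs we use the sampling scheme from the coarse estimator of~\cite{BHRRS}. Pick $i$ uniformly from $\{0,\dots,\lfloor\log s\rfloor\}$. Form independent random vertex sets $A$ and $B$, keeping each vertex with probabilities $a=2^i/s$ and $b=2^{-i-1}$ respectively. Query the pairs between $A\setminus B$ and $B$. A given pair is included with probability at most $2ab=1/s$.

Orient $T$ arbitrarily. Let $W_i$ be the set of vertices with out-degree in $[2^i,2^{i+1})$, and put $y_i=2^i|W_i|/s$. Then $y_i\le1$ and $\sum_iy_i\ge1/2$. Given $i$, the set $A$ contains some $v\in W_i$ with probability at least $1-e^{-y_i}\ge y_i/2$. The set $B$ then avoids $v$ and contains an out-neighbor of $v$ with probability at least $\frac12(1-e^{-1/2})\ge\frac16$. So the query meets $T$ with probability at least $1/(24(1+\log s))$, and $h=O(\log n)$.

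For complete split graphs, take the same query and add all pairs inside the side that was sampled at the smaller rate. This raises each inclusion probability by at most $\min(a,b)^2\le ab\le1/s$, and it cannot lower the probability of meeting $T$.

We turn to listing. Lemma~\ref{lem:known} covers complete bipartite graphs. The other two classes contain all cliques, so they can make \IS{} queries. For a union of cliques, find the nonempty cliques by recursively halving the list of cliques, and apply Lemma~\ref{lem:known} to each. For a complete split graph with clique $A$ and independent set $B$, first list the hidden edges inside $A$. If there are $j$ of them, partition $A$ into at most $j+1$ parts that contain no hidden edge. A split query whose clique lies inside one part acts as a \BIS{} query. So Lemma~\ref{lem:known} lists the hidden edges between each part and $B$.
\end{proof}

\subsection{All other classes hide a star}

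Suppose that $\cC$ contains none of the three classes. Then for some $t\ge2$ it omits all three of the following graphs: $K_{t,t}$, the complete split graph with $t$ vertices on each side, and the disjoint union $tK_t$ of $t$ cliques of size $t$. None of these has an isolated vertex. We may therefore pad each query with isolated vertices, and regard it as a graph on $[n]$ with none of the three as an induced subgraph. Put $r=4^t$. The constants below depend on $t$.

\begin{claim}\label{clm:claw}
Let $J$ be a graph with no induced $K_{1,t}$ and no induced $tK_t$. Then $J$ has at most $rt^2\sqrt{e(J)}$ vertices of degree at least $r$.
\end{claim}

\begin{proof}
Let $W$ be the set of these vertices, and assume that it is nonempty. Pick $v\in W$ uniformly, and let $X$ be a uniformly random $r$-subset of its neighborhood $\Gamma(v)$. No neighborhood contains an independent $t$-set, so $X$ contains a $t$-clique. For every vertex $u$,
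\[
  \Pr[u\in X]=\frac r{|W|}\sum_{v\in W\cap\Gamma(u)}\frac1{\deg v}
  \le\frac r{|W|}\sum_{v\in\Gamma(u)}\frac1{1+|\Gamma(v)\cap\Gamma(u)|}\le\frac{rt}{|W|}.
\]
The last step is the Caro--Wei bound for the graph induced on $\Gamma(u)$.

Take $t$ independent copies $X_1,\dots,X_t$ of $X$, and a $t$-clique in each. These cliques do not form an induced $tK_t$, so two of them overlap or are joined by an edge. In either case, for some $i<j$, there is an edge $uu'$ with $u\in X_i$ and $u'\in X_j$. A union bound gives $1\le\binom t2\cdot2e(J)\cdot(rt/|W|)^2$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:star}
The hiding number of the $\cC$-queries is $\Omega(n^{1/(6t+10)})$.
\end{lemma}

\begin{proof}
Let $n$ be large and put $s=\lfloor n^{1/(3t+5)}\rfloor$. Let $w$ be uniform. Let $T$ be a star with a uniformly random center and a uniformly random set of $s$ leaves. Fix a query graph $H$, and let $W$ be its set of vertices of degree at least $n/s^2$. If the center is outside $W$, then $T$ meets $H$ with probability at most $s\cdot(n/s^2)/(n-1)\le2/s$. Thus
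\begin{equation}\label{eq:star}
  \Pr[H\text{ meets }T]\le|W|/n+2/s .
\end{equation}

An independent $t$-set of $H$ has fewer than $r$ common neighbors. Otherwise these neighbors would include a $t$-clique or an independent $t$-set, and either one completes a forbidden graph. So $H$ has at most $rn^t$ induced copies of $K_{1,t}$. Keep each vertex independently with probability $\gamma=s^3/n$, and let $J$ be the subgraph induced on the kept vertices. The event $\mathcal B$ that $J$ has an induced $K_{1,t}$ has probability at most $rn^t\gamma^{t+1}=rs^{3t+3}/n\le r/s^2$.

Let $Y$ count the vertices of degree at least $r$ in $J$. A vertex of $W$ keeps at least $s$ neighbors in expectation, so $\E Y\ge\gamma|W|/2$ for large $n$. Outside $\mathcal B$ we bound $Y$ by Claim~\ref{clm:claw}. On $\mathcal B$ we bound it by the number of kept vertices, whose second moment is at most $2(\gamma n)^2$. The Cauchy--Schwarz inequality then gives
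\[
  \E Y\le rt^2\sqrt{\E\,e(J)}+\sqrt{2(\gamma n)^2\,\Pr[\mathcal B]}
  \le rt^2\gamma\sqrt{e(H)}+\sqrt{2r}\,\gamma n/s .
\]
Hence $|W|/n=O(\sqrt{e(H)}/n+1/s)$. Since $w(H)\ge s\,e(H)/n^2$, inequality~\eqref{eq:star} becomes
\[
  \Pr[H\text{ meets }T]=O\Bigl(\sqrt{\frac{w(H)}s}+\frac1s\Bigr)=O\Bigl(\frac{1+w(H)}{\sqrt s}\Bigr).
\]
This is~\eqref{eq:hide} with $\lambda=\Omega(\sqrt s)$.
\end{proof}

\subsection{The overall classification}

\begin{theorem}\label{thm:hered}
Let $\cC$ be a hereditary class of graphs.
\begin{enumerate}[label=(\Alph*)]
\item If $\cC$ contains all complete bipartite graphs, all complete split graphs, or all disjoint unions of cliques, then $O(\eps^{-3}\log^5(n/\eps))$ $\cC$-queries suffice to $(1\pm\eps)$-approximate the number of edges, and to $\eps$-sample an edge.
\item Otherwise there is a constant $c>0$ such that every $n^c$-approximation, randomized or quantum, needs $\Omega(n^c)$ $\cC$-queries.
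\end{enumerate}
\end{theorem}

\begin{proof}
For (A), combine Lemma~\ref{lem:three} with Theorem~\ref{thm:main}(B). For (B), combine Lemma~\ref{lem:star} with Theorem~\ref{thm:main}(A), and take $c=1/(36t+60)$.
\end{proof}

\section{Edge estimation using colorful queries}\label{sec:color}

In this section the universe is $\binom{[n]}k$. The parameters $k$ and $\eps$ are fixed, constants may depend on both, and $n$ is large.

\subsection{Hiding a box of unknown shape}

\begin{lemma}\label{lem:box}
There is a planted instance such that, for every $W\ge2$, each colorful query $Q$ with $w(Q)\le W$ meets $T$ with probability $O((\log W/\log n)^{k-1})$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\log(n/k)\rfloor$ and $s=2^L$, and let $w$ be uniform. Choose $(j_1,\dots,j_k)$ uniformly among the $\Omega(L^{k-1})$ vectors of nonnegative integers with sum $L$. Choose uniformly random disjoint vertex sets $B_1,\dots,B_k$ with $|B_i|=2^{j_i}$. Let $T$ consist of the $s$ sets with one vertex in each $B_i$.

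Let $Q$ be given by nonempty disjoint sets $A_1,\dots,A_k$. If $Q$ meets $T$, then for some permutation $\sigma$ each $A_i$ meets $B_{\sigma(i)}$. By symmetry, at the cost of a factor $k!$ we may consider only the identity. Put $u_i=j_i+\log(|A_i|/n)$. Then $\sum_iu_i\le\log w(Q)\le\log W$.

Condition on $(j_1,\dots,j_k)$. Let $I=\{i:u_i<0\}$ and $d=-\sum_{i\in I}u_i$. The probability that each $A_i$ meets $B_i$ is at most
\[
  \E\prod_{i\in I}|A_i\cap B_i|\le\prod_{i\in I}\frac{|A_i||B_i|}{n-k}\le2^{k-d}.
\]
If $d<z$, then every $u_i$ lies in $[-z,z+\log W]$. This holds for at most $(2z+1+\log W)^{k-1}$ vectors, because $k-1$ coordinates determine the last one. So the sum of the conditional probabilities over all vectors is at most
\[
  \sum_{z=1}^\infty2^{k+1-z}(2z+1+\log W)^{k-1}=O(\log^{k-1}W).
\]
Dividing by the number of vectors proves the lemma.
\end{proof}

\subsection{An estimator from order statistics}

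Theorem~\ref{thm:main}(B) is too lossy to match this bound, so we use the product structure of the queries. Color the vertices uniformly with $k$ colors. The number of edges that receive all $k$ colors lies in $[0,m]$ and has mean $mk!/k^k$. By Chebyshev's inequality, it suffices to estimate this number for constantly many colorings. So assume that $S\subseteq V_1\times\dots\times V_k$ for known disjoint sets $V_i$. One query checks that $m=|S|\ge1$.

Fix an integer $r\ge3$. Give every vertex $r$ \emph{copies}, labeled by the first $r$ points of a unit-rate Poisson process on $(0,\infty)$. Different vertices use independent processes. A \emph{lifted edge} is a $k$-tuple obtained from an edge by choosing a copy of each of its vertices. Its \emph{value} is the product of the $k$ labels.

A nonempty set of $k$-tuples is a \emph{full tree} if each of its prefixes of length $0\le i<k$ extends to exactly $r$ of its prefixes of length $i+1$. For example, the $r^k$ lifts of one edge form a full tree. Let $\tau$ be the least number such that the lifted edges of value at most $\tau$ contain a full tree. The next lemma nests the familiar estimators based on small random labels~\cite{Coh,AKO}, with one layer for each coordinate.

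\begin{lemma}\label{lem:tau}
The variable $Y=(r-1)^k/\tau$ satisfies $\E Y=m$ and $\E Y^2\le\bigl(\frac{r-1}{r-2}\bigr)^km^2$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ we have $m=\tau=Y=1$. For $k\ge1$ and $v\in V_1$, let $S_v$ be the set of $(k-1)$-tuples that complete $v$ to an edge. Consider only those $v$ with $S_v\ne\varnothing$, and let $\tau_v$ and $Y_v$ be the corresponding quantities for $S_v$. They depend only on the labels outside $V_1$.

By the definition of a full tree, $\tau$ is the $r$th smallest of the numbers $u\tau_v$, where $v$ varies and $u$ runs over the labels of the copies of $v$. Including the later points of the Poisson processes does not change this $r$th smallest number. Given the labels outside $V_1$, the numbers $u\tau_v$ then form a Poisson process of rate $\sum_v1/\tau_v$. Therefore
\[
  Y=\frac{r-1}{X}\sum_vY_v,
\]
where $X$ has the Gamma distribution with shape $r$ and rate $1$, and is independent of the $Y_v$. The factor $(r-1)/X$ has mean $1$ and second moment $(r-1)/(r-2)$. Now use linearity for the mean, and the triangle inequality in $L^2$ for the second moment. Neither requires the $Y_v$ to be independent of each other.
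\end{proof}

To find $\tau$ we do not have to identify any vertex, which would cost about $\log n$ queries. It is enough to give the copies short random names. Hashing vertices into few groups is also used in~\cite{AMM}.

\begin{lemma}\label{lem:compute}
A $(1\pm\eps)$-approximation of $|S|$ can be found with $O(\log^{k-1}n\,(\log\log n)^2)$ colorful queries.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tau}, we can choose a constant $r$ so that $|Y-m|\le\eps m/3$ with probability at least $0.95$. With probability $1-o(1)$ all labels lie in $[n^{-2},n]$, and the algorithm gives up otherwise. Assume that both events hold.

\emph{Rounding.} Let $\kappa=(1+\eps/3)^{1/k}$. The \emph{level} of a copy with label $u$ is $\lceil\log_\kappa u\rceil$, and the level of a lifted edge is the sum of the levels of its copies. There are $O(\log n)$ possible levels. Let $E_j$ be the set of lifted edges of level at most $j$, and let $j^*$ be the least $j$ for which $E_j$ contains a full tree. Then $\tau\le\kappa^{j^*}\le(1+\eps/3)\tau$. So $(r-1)^k/\kappa^{j^*}$ is within $\eps m$ of $m$, and it remains to find $j^*$.

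\emph{Few lifted edges matter.} Each member of $E_{j^*}$ has value at most $\kappa^{j^*}\le z$, where $z=2r^k/m$. The labels of a vertex have intensity at most $1$. So, without any conditioning, the expected number of lifted edges with all labels in $[n^{-2},n]$ and value at most $z$ is at most
\[
  m\int_{[n^{-2},n]^{k-1}}\frac{z\,du_1\cdots du_{k-1}}{u_1\cdots u_{k-1}}=2r^k(3\ln n)^{k-1}.
\]
By Markov's inequality, apart from a further event of probability at most $0.05$, we have $|E_{j^*}|\le\Lambda$, where $\Lambda=\lceil40r^k(3\ln n)^{k-1}\rceil$.

\emph{Short names.} Give each copy an independent uniform name in $[20k^2\Lambda^2]$. With probability at least $0.95$, the at most $k\Lambda$ copies that occur in $E_{j^*}$ get distinct names. The \emph{tag} of a copy is the pair formed by its level and its name, so there are $\polylog(n)$ possible tags. Let $\bar E_j$ be the set of tag tuples of the members of $E_j$. For $j<j^*$, the set $\bar E_j$ is isomorphic to $E_j$, so it has at most $\Lambda$ members and contains no full tree. For $j\ge j^*$, it contains a full tree. We can therefore decide whether $j\ge j^*$ by listing $\bar E_j$, answering yes early if we find more than $\Lambda$ members.

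\emph{Queries.} Given sets of tags $X_1,\dots,X_k$, let $A_i$ be the set of vertices of $V_i$ that have a copy with its tag in $X_i$. The query $(A_1,\dots,A_k)$ tells whether $X_1\times\dots\times X_k$ contains the tag tuple of a lifted edge. The possible tag tuples of level at most $j$ split into $O(\log^{k-1}n)$ disjoint products of this form, one for each choice of the first $k-1$ levels. Search each product depth first, halving one factor at a time and abandoning empty branches. The depth is $O(\log\log n)$, so deciding whether $j\ge j^*$ takes $O(\log^{k-1}n+\Lambda\log\log n)$ queries. Binary search finds $j^*$ after $O(\log\log n)$ such decisions. The total failure probability is at most $0.15+o(1)$.
\end{proof}

\subsection{The overall colorful result}

\begin{theorem}\label{thm:color}
Fix $k\ge3$ and $\eps\in(0,1)$. The number of colorful independence queries needed by a randomized algorithm to $(1\pm\eps)$-approximate the number of edges of a $k$-uniform hypergraph on $n$ vertices is
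\[
  \Omega\Bigl(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{k-1}\Bigr)
  \qquad\text{and}\qquad
  O\bigl(\log^{k-1}n\,(\log\log n)^2\bigr).
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:compute}, combined with the random coloring above. For the lower bound, take $W=\log^{2k}n$ in Lemma~\ref{lem:box}. Every query then meets $T$ with probability at most $a+w(Q)/W$, where $a=O((\log\log n/\log n)^{k-1})$. Apply Lemma~\ref{lem:lower} with $b=1/W$ and $K=1/(1-\eps)$.
\end{proof}

\begin{remark}
There are only $\polylog(n)$ tag tuples, and we may query all of them at once. This gives a non-adaptive $(1\pm\eps)$-approximation with $\polylog(n)$ queries for every fixed $k$ and $\eps$. For graphs, such an algorithm was given in~\cite{AMM}.
\end{remark}

\section{Conclusions}\label{sec:concl}

Once small sets can be listed, the hiding number determines the cost of approximate counting with an emptiness oracle, up to polynomial factors. Either some set can be planted in independent noise where no query finds it, or the queries support a disperser at every scale, and then they can count and sample. For hereditary graph oracles the planted set can always be taken to be a star.

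\subsection{Open directions}

With polylogarithmic listing cost, the randomized complexity lies between about $h^{1/2}$ and $h^2$. We do not know which exponents in this range occur. We also do not know whether one round of queries can replace four for every intersection-closed family with singletons. For fine-grained reductions, it would be useful to have a version of the characterization in which different queries have different costs. Finally, does the gap between $\polylog(n)$ and $n^{\Omega(1)}$ persist for hereditary classes of $k$-uniform hypergraphs, and are there finitely many minimal classes for each $k$?

\end{document}
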